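\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cL{\mathcal{L}}

\title[Variably partially VMO coefficients]
{A short proof of solvability for elliptic equations with
variably partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Krylov's theorem on the
$W^2_p(\bR^d)$-solvability, $p>2$, of nondivergence form elliptic
equations with variably partially VMO coefficients. The proof rests on
one energy inequality and one stopping time. It needs no sharp
functions, H\"older estimates, partitions of unity, or additional
variables.
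\end{abstract}

\maketitle

\section{Introduction and main result}

The subject of this article is the equation
\begin{equation}\label{eq}
Lu-\lambda u=f\quad\text{in }\bR^d,\qquad
Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu,
\end{equation}
with bounded coefficients and a uniformly elliptic matrix $a=(a^{ij})$.
The right-hand side belongs to $\cL_p=\cL_p(\bR^d)$, and the solution is
sought in $W^2_p=W^2_p(\bR^d)$.

The $W^2_p$-theory for VMO matrices $a$ began with \cite{CFL}. For
$p>2$, Kim and Krylov \cite{KK} removed all regularity requirements in
one fixed direction. Krylov \cite[Theorem 1.4]{Kr} then allowed this
direction, and even the curvilinear coordinates that define it, to be
chosen anew in each small ball. Our aim is a simpler proof of his
theorem.

The original proof starts from the mean oscillation estimate of
\cite{KK} for the model operator $\bar a^{ij}(x^1)D_iD_j$. That estimate
is built on a Fourier analysis of the model equation, an auxiliary
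Dirichlet problem, and bounds for third derivatives. It controls only a
part of the Hessian, and this part changes from ball to ball. For that
reason a new version of the Fefferman--Stein theorem is established in
\cite{Kr}. It gives an estimate for functions with small support, after
which a partition of unity and Agmon's device of an additional variable
complete the argument. The same scheme underlies Dong's extension
\cite{Do} to parabolic equations and all $p\in(1,\infty)$.
Fefferman--Stein theorems of Krylov's type are also the basis of the
weighted estimates in \cite{DK18} and, recently, in
\cite[Appendix A]{KR}. See \cite{Do20} for a survey.

We estimate the size, rather than the oscillation, of
\begin{equation}\label{bracket}
[u]:=\lambda|u|+\sqrt\lambda\,|u_x|+|u_{xx}|.
\end{equation}
Two observations make this efficient. First, for $\lambda\ge1$ an
admissible change of coordinates alters $[u]$ only by a bounded factor.
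Hence it does not matter that different balls use different
coordinates. Second, for solutions of the homogeneous model equation,
the supremum of $[u]$ on a cube of size $r$ is at most
$N(1+r\sqrt\lambda)^{-1}$ times its quadratic mean on the doubled cube.
For large $\lambda$ this factor is small at a fixed scale
$r=R\ll R_0$, where $R_0$ is the largest scale at which we know anything
about $a$. We can therefore start the stopping time at scale $R$, and
all three terms of \eqref{bracket} are estimated at once in the whole
space.

The ingredients have clear precedents. Splitting a function locally into
a bounded part and a small part is the method of Caffarelli and Peral
\cite{CP}, and Lemma \ref{lem:stop} is a variant of Shen's formulation of
it \cite[Theorem 3.2.3]{Sh}. This method was applied to divergence form
equations with coefficients measurable in one direction in
\cite{BW,DK11}, and to Lorentz estimates for nondivergence form equations
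in \cite{ZZ}. Lemma \ref{lem:L2} is known, see \cite{Ch,KK}. The division
by $\bar a^{11}$, and the bound for the Hessian by repeated tangential
differentiation when $\lambda=0$, are found in \cite[Section 4]{KK}. For
coefficients independent of $x$, the quantity \eqref{bracket} and the
gain in $\lambda$ from Caccioppoli's inequality appear in
\cite[Section 2]{Do20}. Treating $\sqrt\lambda$ as a derivative is the
idea behind Agmon's device, and our change of variables is that of
\cite{Kr}. What we contribute is the short route through these ideas.
None of the results just mentioned is used without proof. We do not
treat the range $p\le2$ covered in \cite{Do}.

Here are the hypotheses of \cite{Kr}. Fix $\delta\in(0,1)$ and $K>0$. We
write $|\cdot|$ for Euclidean norms and for Lebesgue measure, and
$(g)_E=|E|^{-1}\int_Eg\,dx$. A symmetric $d\times d$ matrix is called
\emph{$\delta$-elliptic} if its eigenvalues lie in
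$[\delta,\delta^{-1}]$.

\begin{assumption}\label{as1}
All coefficients of $L$ are measurable. At every point, $a$ is symmetric
and $\delta$-elliptic, $|b^i|\le K$ for each $i$, and $|c|\le K$.
\end{assumption}

Let $A$ be the class of measurable functions $\bar a$ on $\bR$ whose
values are $\delta$-elliptic matrices. Let $\Psi$ be the class of $C^2$
diffeomorphisms $\psi=(\psi^1,\dots,\psi^d)$ of $\bR^d$ onto itself such
that, with $\phi=\psi^{-1}$,
\[
|\psi_x|+|\psi_{xx}|\le\delta^{-1},\qquad
|\phi_y|+|\phi_{yy}|\le\delta^{-1}.
\]

\begin{assumption}[$\gamma$]\label{as2}
For some $R_0>0$, to each ball $B$ of radius smaller than $R_0$ there
correspond $\bar a\in A$ and $\psi\in\Psi$ with
\[
\big(|a-\bar a(\psi^1)|\big)_B\le\gamma .
\]
\end{assumption}

\begin{remark}\label{rem:convex}
If $L$ satisfies both assumptions, then so does $tL+(1-t)\Delta$ for
$t\in[0,1]$, with the same constants. To see this, keep $\psi$ and
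replace $\bar a$ with $t\bar a+(1-t)I$.
\end{remark}

\begin{theorem}[Krylov]\label{thm}
For each $p\in(2,\infty)$ there is $\gamma=\gamma(d,\delta,p)>0$ with the
following property. Under Assumptions \ref{as1} and \ref{as2}
$(\gamma)$, there is $\lambda_0=\lambda_0(d,\delta,K,p,R_0)\ge1$ such
that, whenever $\lambda\ge\lambda_0$, equation \eqref{eq} has exactly one
solution in $W^2_p$ for each $f\in\cL_p$, and
\begin{equation}\label{main}
\lambda\|u\|_{\cL_p}+\sqrt\lambda\,\|u_x\|_{\cL_p}+\|u_{xx}\|_{\cL_p}
\le N\|Lu-\lambda u\|_{\cL_p}
\end{equation}
for all $u\in W^2_p$, where $N=N(d,\delta,p)$.
\end{theorem}

Section \ref{sec:stop} contains the stopping time argument, Section
\ref{sec:aux} the local estimates, and Section \ref{sec:proof} combines
them. Beyond the basic properties of Sobolev spaces, we take for granted
only the Hardy--Littlewood maximal theorem, Lebesgue's differentiation
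theorem, and the method of continuity.

\section{A stopping time inequality}\label{sec:stop}

Dyadic cubes are the sets $2^{-n}(k+[0,1)^d)$ with $n\in\bZ$ and
$k\in\bZ^d$. For such a cube $C$, let $r(C)$ be its side length and $C'$
the dyadic cube of side $2r(C)$ containing it.

\begin{lemma}\label{lem:stop}
Let $p\in(2,\infty)$, $\kappa\ge1$, $\eta>0$, and let $R$ be an integer
power of $2$. Let $U\ge0$ be measurable, and let $M\in\cL_p$ be a lower
semicontinuous function with values in $[0,\infty]$ such that $U\le M$
(a.e.). Set $m_C=\inf_{C'}M$, and suppose that for dyadic cubes $C$
\begin{align}
\big((U-\kappa m_C)_+^2\big)_C&\le\eta\,m_C^2
&&\text{if }r(C)<R,\label{small}\\
(U^2)_C&\le\eta\,m_C^2
&&\text{if }r(C)=R.\label{top}
\end{align}
Then $\|U\|_{\cL_p}^p\le p^2\kappa^{p-2}\eta\,\|M\|_{\cL_p}^p$.
\end{lemma}

\begin{proof}
Let $t>0$. Among the dyadic cubes of side at most $R$ contained in the
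open set $\{M>t\}$, take the maximal ones. They form a partition of this
set. If such a cube $C$ has $r(C)<R$, then $m_C\le t$ by maximality, and
we use \eqref{small}. If $r(C)=R$, we use \eqref{top}. In both cases
\[
\int_C(U-\kappa t)_+^2\,dx\le\eta\,m_C^2|C|\le\eta\int_CM^2\,dx .
\]
Since $U\le t$ (a.e.) outside $\{M>t\}$, summation gives
\[
\int_{\bR^d}(U-\kappa t)_+^2\,dx\le\eta\int_{\{M>t\}}M^2\,dx .
\]
Multiplying by $t^{p-3}$ and integrating over $t>0$, we obtain
\[
\frac{2\kappa^{2-p}}{p(p-1)(p-2)}\int_{\bR^d}U^p\,dx
\le\frac{\eta}{p-2}\int_{\bR^d}M^p\,dx .\qedhere
\]
\end{proof}

The lemma will be applied with $M$ built from the maximal function
\[
\bM g(x)=\sup_{B\ni x}(|g|)_B,
\]
where the supremum is over open balls. This function is lower
semicontinuous, $\bM g\ge|g|$ (a.e.), and
$\|\bM g\|_{\cL_s}\le N(d,s)\|g\|_{\cL_s}$ for $s\in(1,\infty)$; see
\cite[Chapter I, \S1]{St}.

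\section{Auxiliary results}\label{sec:aux}

In this section $\lambda>0$, and $N$ denotes constants depending only on
$d$ and $\delta$, unless otherwise stated. We first recall how a priori
estimates lead to solvability.

\begin{remark}\label{rem:cont}
Let $s\in[2,\infty)$ and $L_t=tL+(1-t)\Delta$. Suppose that
$\|[u]\|_{\cL_s}\le N\|L_tu-\lambda u\|_{\cL_s}$ for all
$u\in C_0^\infty$ and $t\in[0,1]$, with some constant $N$. By density,
this estimate holds for $u\in W^2_s$. In particular, the range of
$\Delta-\lambda:W^2_s\to\cL_s$ is closed. By the Fourier transform it
contains all Schwartz functions, so it equals $\cL_s$. The method of
continuity \cite[Theorem 5.2]{GT} now shows that
$L-\lambda:W^2_s\to\cL_s$ is bijective.
\end{remark}

Take $\bar a\in A$ and consider the model operator
\[
\bar Lz=\sum_{i,j=1}^d\bar a^{ij}(x^1)D_iD_jz,\qquad
D_j=\partial/\partial x^j .
\]
Let $D_0$ be multiplication by $\sqrt\lambda$, so that $[z]$ is
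comparable to $\sum_{i,j=0}^d|D_iD_jz|$. We call the operators $D_k$ with
$k\in\{0,2,\dots,d\}$ \emph{tangential}. They commute with $\bar L$.
Since $\bar a^{11}\ge\delta$,
\begin{equation}\label{normal}
|D_1^2z|\le N|\bar Lz-\lambda z|+N\sum_{j=0}^d\sum_{k\ne1}|D_jD_kz| .
\end{equation}

Everything else we need about $\bar L$ comes from the energy inequality
\begin{equation}\label{energy}
\delta^2\sum_{j=0}^d\int\zeta^2|D_jz|^2\,dx
\le\int\frac{\zeta^2z}{\bar a^{11}}(\lambda z-\bar Lz)\,dx
+N\int|\zeta z_x|\,|z\zeta_x|\,dx,
\end{equation}
valid for $\zeta\in C_0^\infty$ and $z$ of class $W^2_2$ near the support
of $\zeta$. To prove it, put $\sigma=\bar a/\bar a^{11}$. For
$1\le i\le j\le d$ the coefficient $\sigma^{ij}$ is independent of $x^j$:
it is a function of $x^1$, and it equals $1$ if $j=1$. Integration by
parts in $x^j$ therefore gives, with no summation,
\[
-\int\sigma^{ij}\zeta^2z\,D_iD_jz\,dx
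=\int\sigma^{ij}\big(\zeta^2D_jz+2\zeta zD_j\zeta\big)D_iz\,dx .
\]
Add these identities, counting those with $i<j$ twice. Since
$\sigma\ge\delta^2I$ and $1/\bar a^{11}\ge\delta^2$, we get
\eqref{energy}.

\begin{lemma}\label{lem:L2}
For each $h\in\cL_2$ there is $w\in W^2_2$ such that
$\bar Lw-\lambda w=h$ and $\|[w]\|_{\cL_2}\le N\|h\|_{\cL_2}$.
\end{lemma}

\begin{proof}
As $A$ is convex and contains $I$, by Remark \ref{rem:cont} we need only
prove the estimate for $w\in C_0^\infty$ and $h=\bar Lw-\lambda w$. Let
$k\ne1$. Use \eqref{energy} with $z=D_kw$ and $\zeta=1$ near the support
of $w$. Here $\lambda z-\bar Lz=-D_kh$, and moving $D_k$ onto
$z/\bar a^{11}$ yields
\[
\delta^2\sum_{j=0}^d\|D_jD_kw\|_{\cL_2}^2
\le\delta^{-1}\|D_k^2w\|_{\cL_2}\|h\|_{\cL_2}.
\]
Thus $\|D_jD_kw\|_{\cL_2}\le\delta^{-3}\|h\|_{\cL_2}$ for all $j$. The
remaining term $D_1^2w$ is estimated by \eqref{normal}.
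\end{proof}

Write $Q_\rho=(-\rho,\rho)^d$.

\begin{lemma}\label{lem:sup}
If $v\in W^2_2(Q_{2\rho})$ and $\bar Lv=\lambda v$ in $Q_{2\rho}$, then
\[
[v]\le\frac{N}{1+\rho\sqrt\lambda}\,\big([v]^2\big)_{Q_{2\rho}}^{1/2}
\quad\text{(a.e.) in }Q_\rho .
\]
\end{lemma}

\begin{proof}
The dilation $x\to\rho x$ preserves $A$ and replaces $\lambda$ with
$\rho^2\lambda$, so we take $\rho=1$. We shall bound
$(1+\sqrt\lambda)[v]$ in $Q_1$ by $N\|[v]\|_{\cL_2(Q_{3/2})}$.
Mollification in $(x^2,\dots,x^d)$ preserves the equation in $Q_{3/2}$
and approximates $v$ in $W^2_2(Q_{3/2})$. Hence we may assume that every
function $z$ obtained from $v$ by applying tangential operators lies in
$W^2_2(Q_{3/2})$. Each such $z$ satisfies $\bar Lz=\lambda z$, so
\eqref{energy} with a cutoff function $\zeta$ and Young's inequality give
\begin{equation}\label{cacc}
\|D_jz\|_{\cL_2(Q_s)}\le\frac{N}{t-s}\|z\|_{\cL_2(Q_t)},\qquad
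0\le j\le d,\quad 1\le s<t\le\tfrac32 .
\end{equation}

Consider the products $D_{i_1}\cdots D_{i_n}v$, $0\le i_l\le d$, in which
$D_1$ occurs at most twice. Let $I_n(s)$ be the largest of their
$\cL_2(Q_s)$-norms. Then
\[
I_{n+1}(s)\le N(t-s)^{-1}I_n(t),\qquad n\ge2 .
\]
Indeed, a product of order $n+1$ containing $D_1$ at most once has the
form $D_jz$ with $z$ a tangential product of order $n$, and \eqref{cacc}
applies. A product containing $D_1$ twice has the form $D_1^2z$ with $z$
tangential, and \eqref{normal} reduces it to the previous case. By
iteration,
\begin{equation}\label{iter}
I_n(1)\le NI_2(\tfrac32)\le N\|[v]\|_{\cL_2(Q_{3/2})},\qquad
2\le n\le d+3 .
\end{equation}

Next, the one-dimensional inequality
$\sup_{(-1,1)}|g|\le\int_{-1}^1(|g|+|g'|)\,dt$, used in each variable in
turn, shows that
\[
\|g\|_{\cL_\infty(Q_1)}\le
N\sum_{\alpha\in\{0,1\}^d}
\|D_1^{\alpha_1}\cdots D_d^{\alpha_d}g\|_{\cL_2(Q_1)} .
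\]
This holds for smooth $g$ and, by mollification, whenever the weak
derivatives on the right are in $\cL_2(Q_1)$. Apply it to $g=D_jD_kv$ and
to $g=D_0D_jD_kv$, where $k\ne1$. All terms on the right are covered by
\eqref{iter}, so
\[
(1+\sqrt\lambda)\|D_jD_kv\|_{\cL_\infty(Q_1)}
\le N\|[v]\|_{\cL_2(Q_{3/2})} .
\]
By \eqref{normal}, the same bound holds for $D_1^2v$.
\end{proof}

We now return to the operator $L$. Set $\chi=2d\delta^{-2}$.

\begin{lemma}\label{lem:local}
Let $q\in(2,\infty)$, $\varepsilon\in(0,1)$, and
$\sqrt\lambda\ge(1+K)/\varepsilon$. Let Assumptions \ref{as1} and
\ref{as2} $(\gamma)$ hold with $\gamma=\varepsilon^{2q/(q-2)}$. For
$u\in C_0^\infty$ put
\[
U=[u],\qquad f=Lu-\lambda u,\qquad G=U+\varepsilon^{-1}|f| .
\]
Let $C$ be a dyadic cube of side $r\le\varepsilon$ with $\chi r<R_0$, let
$B$ be the concentric open ball of radius $\chi r$, and let
$\tau=(G^q)_B^{1/q}$. Then there is a function $W\ge0$ on $C$ such that
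\begin{equation}\label{split}
U\le\frac{N_1\tau}{1+r\sqrt\lambda}+W\quad\text{(a.e.) in }C,\qquad
(W^2)_C^{1/2}\le N_1\varepsilon\tau,
\end{equation}
where $N_1=N_1(d,\delta,q)\ge1$.
\end{lemma}

\begin{proof}
In this proof $N$ may also depend on $q$. Let $x_0$ be the center of $C$,
and take $\bar a$ and $\psi$ corresponding to $B$ in Assumption
\ref{as2}. After adding a constant to $\psi$ and shifting the argument of
$\bar a$, we have $\psi(x_0)=0$. Both $\psi$ and $\phi$ have Lipschitz
constant $\delta^{-1}$, so for $\rho=\sqrt d\,r/\delta$
\[
\psi(C)\subset Q_\rho,\qquad\phi(Q_{2\rho})\subset B .
\]
The volumes of $C$, $B$, and $Q_{2\rho}$ are comparable, and the
Jacobians of $\psi$ and $\phi$ are bounded. Hence averages of nonnegative
functions can be passed along these inclusions at the cost of a factor
$N$.

Define $\tilde u=u\circ\phi$ and
\[
\hat a^{kl}(t)=\bar a^{ij}(t)\psi^k_{x^i}(x_0)\psi^l_{x^j}(x_0),\qquad
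\hat L=\hat a^{kl}(y^1)\frac{\partial^2}{\partial y^k\partial y^l}.
\]
The matrices $\hat a(t)$ are $\delta^3$-elliptic, so Lemmas \ref{lem:L2}
and \ref{lem:sup} apply to $\hat L$. For $y=\psi(x)$ we have
\[
u_{x^i}=\psi^k_{x^i}\tilde u_{y^k},\qquad
u_{x^ix^j}=\psi^k_{x^i}\psi^l_{x^j}\tilde u_{y^ky^l}
+\psi^k_{x^ix^j}\tilde u_{y^k},
\]
and similar formulas hold for $\phi$. As $\lambda\ge1$, it follows that
\begin{equation}\label{equiv}
N^{-1}U(x)\le[\tilde u](y)\le NU(x).
\end{equation}
With $\omega=|a-\bar a(\psi^1)|$, the same formulas give
\[
|\hat L\tilde u-\lambda\tilde u|(y)\le|f(x)|
+N\Big(\omega(x)+|x-x_0|+\frac{1+K}{\sqrt\lambda}\Big)U(x).
\]
For $x\in B$ the last two terms in parentheses are at most
$N\varepsilon$. Also, $\omega\le N$ and $(\omega)_B\le\gamma$, so
H\"older's inequality with $s=2q/(q-2)$ yields
\[
(\omega^2U^2)_B^{1/2}\le(\omega^s)_B^{1/s}(U^q)_B^{1/q}
\le N\gamma^{1/s}\tau=N\varepsilon\tau .
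\]
Since $(f^2)_B^{1/2}\le\varepsilon\tau$ and $(U^2)_B^{1/2}\le\tau$, the
function $h=(\hat L\tilde u-\lambda\tilde u)I_{Q_{2\rho}}$ satisfies
$(h^2)_{Q_{2\rho}}^{1/2}\le N\varepsilon\tau$.

Let $w$ be the solution of $\hat Lw-\lambda w=h$ from Lemma
\ref{lem:L2}, and let $v=\tilde u-w$. By that lemma and \eqref{equiv},
\[
\big([w]^2\big)_{Q_{2\rho}}^{1/2}\le N\varepsilon\tau,\qquad
\big([v]^2\big)_{Q_{2\rho}}^{1/2}\le N\tau .
\]
Moreover, $\hat Lv=\lambda v$ in $Q_{2\rho}$. As $\rho\ge r$, Lemma
\ref{lem:sup} gives $[v]\le N\tau/(1+r\sqrt\lambda)$ (a.e.) in $Q_\rho$.
Finally, $U\le N([v]+[w])\circ\psi$ by \eqref{equiv}, so \eqref{split}
holds with $W=N[w]\circ\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

By Remarks \ref{rem:convex} and \ref{rem:cont}, it is enough to prove
\eqref{main} for $u\in C_0^\infty$. Let $q=(p+2)/2$, and let
$\varepsilon\in(0,1)$ be a number to be fixed below. Let $R$ be the
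largest integer power of $2$ not exceeding
$\min(\varepsilon,R_0/(2\chi))$, and set
\[
\gamma=\varepsilon^{2q/(q-2)},\qquad
\lambda_0=\varepsilon^{-2}\max\big((1+K)^2,R^{-2}\big).
\]
For $\lambda\ge\lambda_0$, take $U$, $f$, and $G$ from Lemma
\ref{lem:local} and put $M=(\bM(G^q))^{1/q}$. This function is lower
semicontinuous and $M\ge U$ (a.e.). Since $q<p$, we also have
$\|M\|_{\cL_p}\le N(d,p)\|G\|_{\cL_p}<\infty$.

Lemma \ref{lem:local} applies to every dyadic cube $C$ with
$r(C)\le R$. The ball $B$ in that lemma contains $C'$, and therefore
$\tau\le\inf_{C'}M=m_C$. Thus \eqref{split} gives
\[
\big((U-N_1m_C)_+^2\big)_C\le(W^2)_C\le N_1^2\varepsilon^2m_C^2 .
\]
If $r(C)=R$, then $(1+R\sqrt\lambda)^{-1}\le\varepsilon$, and
\eqref{split} also gives
\[
(U^2)_C^{1/2}\le2N_1\varepsilon\,m_C .
\]
Hence Lemma \ref{lem:stop} applies with $\kappa=N_1$ and
$\eta=4N_1^2\varepsilon^2$. We conclude that
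\[
\|U\|_{\cL_p}\le N\varepsilon^{2/p}\|M\|_{\cL_p}
\le N_2\varepsilon^{2/p}
\big(\|U\|_{\cL_p}+\varepsilon^{-1}\|f\|_{\cL_p}\big),
\]
where $N$ and $N_2$ depend only on $d$, $\delta$, and $p$. Now fix
$\varepsilon=\varepsilon(d,\delta,p)$ so that
$N_2\varepsilon^{2/p}\le1/2$. This determines $\gamma$ and $\lambda_0$
with the stated dependence. As $\|U\|_{\cL_p}<\infty$, we obtain
$\|U\|_{\cL_p}\le\varepsilon^{-1}\|f\|_{\cL_p}$, which implies
\eqref{main}.\qed

\end{document}
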